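\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=2cm]{geometry}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CF}{\mathsf{f}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\rev}{\mathrm{rev}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\KL}{KL}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\title{Characteristic polynomials of sparse non-Hermitian random matrices:\\ correlation functions of all orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We find the local asymptotics of the correlation functions of every order $k$ of the characteristic polynomials of sparse non-Hermitian random matrices with a fixed mean number $p$ of non-zero entries per row. These entries may have any distribution with $2k$ moments. Outside a null set of spectral parameters there are three regimes, selected by an explicit function of $k$ real variables. In the first, the limit is built from $k\times k$ determinants with a rescaled Ginibre kernel. In the second it is Gaussian, and in the third the correlation function factorizes. This extends a theorem of Afanasiev and Shcherbina for $k=2$ and complex Gaussian entries.
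\end{abstract}

\section{Introduction}
Fix $p>0$, an integer $k\ge2$, and a complex random variable $w$ with $\E|w|^2=1$ and $\E|w|^{2k}<\infty$. We study the matrices
\begin{equation}\label{X}
X_n=(x_{ij})_{i,j=1}^n,\qquad x_{ij}=d_{ij}w_{ij},
\end{equation}
where the $w_{ij}$ are copies of $w$, each $d_{ij}$ equals $p^{-1/2}$ with probability $p/n$ and $0$ otherwise, and all these variables are independent. The mean of $w$ is arbitrary, so directed Erd\H{o}s--R\'enyi graphs ($w=1$) are included. For $p\to\infty$ such matrices obey the circular law \cite{RT}. For fixed $p$ the existence of a limiting spectral law was established in \cite{SSS}.

Our object is the correlation function of characteristic polynomials on the local scale,
\begin{equation}\label{F}
\CF_k(z_1,\dots,z_k)=\E\prod_{s=1}^k|\det(X_n-z_s)|^2,\qquad z_s=z_0+\zeta_s/\sqrt n .
\end{equation}
Multiplying $w$ by a unimodular constant only rotates the spectrum, so we may assume that either $|\E w^2|<1$ or $w$ is real. \emph{If $w$ is real, we assume throughout that $z_0\notin\R$.}

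For dense matrices the asymptotics of \eqref{F} is known for all $k$: see \cite{AV} for the Ginibre ensemble, \cite{Af19,Af22} for general entries, and \cite{CL} for fractional powers at mesoscopic distances. The bulk limit is proportional to the case $\beta=1$ of
\[
\mathcal K_\beta(\zeta)=\Big(\prod_{j=1}^{k-1}j!\Big)\,
\frac{\det\big(e^{\beta(\zeta_s\bar\zeta_t-|\zeta_s|^2/2-|\zeta_t|^2/2)}\big)_{s,t=1}^k}{\beta^{k(k-1)/2}\prod_{s<t}|\zeta_s-\zeta_t|^2}.
\]
At fixed $p$ the picture changes, as was seen for Hermitian matrices in \cite{Af16}. For the ensemble \eqref{X}, Afanasiev and Shcherbina \cite{AS} treated $k=2$ with complex Gaussian $w$ and found three regimes. To our knowledge, no case with $k\ge3$ and fixed $p$ has been treated.

We now allow any $k$ and any $w$. Put $r=|z_0|^2$ and $\mu_m=p^{1-m}\E|w|^{2m}$ for $0\le m\le k$. Define the Bell polynomials $P_m$ of $y=(y_1,\dots,y_k)$ by $\sum_m P_mt^m/m!=\exp\sum_m y_mt^m/m!$, and let
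\begin{equation}\label{Phi}
h(y)=\sum_{m=0}^k\binom km r^{k-m}P_m(y)^2,\qquad
\Phi(y)=\Phi(y;r)=\log h(y)-\sum_{m=1}^k\binom km\frac{y_m^2}{\mu_m}.
\end{equation}
Let $\phi(r)$ be the maximum of $\Phi$ on $[0,\infty)^k$, and $\cM$ the set where it is attained. We single out three types of points:
\[
\text{I: all }y_m>0;\qquad \text{II: } y=\big(0,\dots,0,\sqrt{\mu_k-r^k}\big),\ r^k<\mu_k;\qquad \text{III: }y=0 .
\]
The values of $\Phi$ at the last two are $\log\mu_k-1+r^k/\mu_k$ and $k\log r$. The first of these is the larger, so types II and III never occur together in $\cM$. We call $r$ \emph{regular} if $\cM$ is one point and the Hessian of $\Phi$ there is nondegenerate. Finally, set
\[
R_n=\frac{\CF_k(z_1,\dots,z_k)}{\prod_{s=1}^k\CF_k(z_s,\dots,z_s)^{1/k}},\qquad
S=\sum_{s<t}\big(\Re\,\bar z_0(\zeta_s-\zeta_t)\big)^2 .
\]

\begin{thm}\label{t:main}
For every $r\ge0$, each point of $\cM$ has type I, II or III. There is a finite set $\mathcal E$, containing no regular value, such that the following holds for $r=|z_0|^2\notin\mathcal E$. (If $w$ and $-w$ have different laws, we also omit $z_0=0$ and finitely many points of each circle $|z_0|^2=r$.)
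\begin{enumerate}[label=(\roman*)]
\item If $\cM$ contains exactly one point $y$ of type I, then
\begin{equation}\label{limI}
\lim_{n\to\infty}R_n=e^{-\gamma(y)S}\,\mathcal K_{\beta(y)}(\zeta),
\end{equation}
where $\beta(y)>0$ and $\gamma(y)$ are given by \eqref{beta} and \eqref{gamma}. If $\cM$ contains several such points, the limit is the average of the right side of \eqref{limI} over a probability measure on them, which does not depend on $\zeta$.
\item If $\cM$ is the point of type II, then $\lim R_n=\exp\{-2r^{k-2}S/\mu_k\}$.
\item If $\cM=\{0\}$, then $\lim R_n=1$.
\end{enumerate}
In all cases $n^{-1}\log\E|\det(X_n-z_0)|^{2k}\to\phi(r)$. For regular $r$ this moment is asymptotic to $Cn^ae^{n\phi(r)}$, with $C>0$ and $a=k^2/2$, $1/2$, $0$ in the three cases respectively.
\end{thm}

For $k=2$, \eqref{Phi} reduces to the function analysed in \cite{AS}, with their $b^2$ equal to $\mu_2$. Their phase diagram therefore applies to every $w$. For general $k$ we have the following information.

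\begin{thm}\label{t:phase}
\begin{enumerate}[label=(\alph*)]
\item If $p>\E|w|^{2k}/\E|w|^{2k-2}$ (that is, $p>k$ for complex Gaussian $w$) and $r<1$, then all points of $\cM$ have type I.
\item If $p<p_0(k,w)$, then $\cM$ has no point of type I for any $r$. Thus (ii) applies for $r^k<\mu_k$ and (iii) for $r^k>\mu_k$.
\item A fixed $r\neq1$ is regular for all large $p$. If $r>1$, then $\cM=\{0\}$ for large $p$. If $r<1$, then $\beta\to1$ and $\gamma\to0$ as $p\to\infty$.
\item The parameters $(\mu_2,\dots,\mu_k,r)$ for which $r$ is not regular form a Lebesgue null set.
\end{enumerate}
\end{thm}

We do not treat the excluded values of $z_0$, which include the transition circles. Nor do we know whether, for some special $w$ and $p$, several points of type I can lie in $\cM$ for a whole interval of $r$. This is why Theorem~\ref{t:main}(i) allows an average. By \cite{AS} it does not happen for $k=2$.

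As in \cite{Af19,Af22,AS}, we use supersymmetry (SUSY) to write $\CF_k$ as a Laplace integral. For $k=2$ its maximum is found by a singular value decomposition. In general one has to maximize a norm of $e^Y$ over even elements $Y$ of an exterior algebra. Sharp bounds for exterior products are the subject of a conjecture of C.\,N.~Yang (see \cite{Luo}), which we do not use. Instead we read the integral backwards, as a moment of a determinant on a random graph with prescribed degrees. Short cycles are superexponentially rare in that graph. On a graph with few short cycles, the squared determinant is bounded, up to a factor $e^{o(n)}$, by a sum over matchings; this idea comes from \cite{GG,ACFK}. Matchings lead to a commutative problem, which is solved by an inequality of Carlen--Lieb--Loss and Roos \cite{CLL,Roos}. The relevance of such inequalities to saddle-points for random permanents was noted in \cite{FMPPS}.

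Section~2 gives the integral representation. In Section~3.1 we classify the maxima of $\Phi$, and in Section~3.2 we show that they account for all maxima of the integrand. Sections~3.3 and~3.4 complete the proofs of Theorems~\ref{t:main} and~\ref{t:phase}.

\section{Integral representation for $\CF_k$}
Consider the Grassmann algebra with generators $e_1,\dots,e_{2k}$ and orthonormal basis of increasing monomials $e_A$. Let $\Lambda$ be its even part, and $\Lambda_+\subset\Lambda$ the elements without constant term. We write $Y_A$ for the coefficients of $Y$, $\bar Y$ for the element with conjugate coefficients, and $Y_{(m)}$ for the part of degree $2m$. On $\Lambda$ put
\[
\langle Y,Y'\rangle_r=\sum_{m=0}^kr^{k-m}\langle Y_{(m)},Y'_{(m)}\rangle,\qquad c(Y)=\sum_{m=0}^k\frac{\|Y_{(m)}\|^2}{\mu_m}.
\]
If $A$ has $a$ odd and $b$ even elements, we call $a-b$ its \emph{charge} and set
\[
\kappa_A=(-1)^{|A|}p^{1-|A|/2}\,\E w^a\bar w^b .
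\]
Elements of charge zero are \emph{balanced}. Let $\tau$ be the operator on $\Lambda$ that multiplies $e_A$ by $\kappa_A/\mu_{|A|/2}$. These factors have modulus at most $1$, and $\tau$ fixes balanced elements. Let $Z=\diag(z_1,\bar z_1,\dots,z_k,\bar z_k)$, let $Z_A=\prod_{\alpha\in A}Z_{\alpha\alpha}$, and define
\begin{equation}\label{H}
H(Y;Z)=\sum_AZ_{A^c}\,(e^Y)_A\,(e^{\tau\bar Y})_A .
\end{equation}

\begin{prop}\label{p:IR}
With $\mathsf d=\dim_{\mathbb C}\Lambda_+$ and a constant $C>0$,
\begin{equation}\label{IR}
\CF_k=Cn^{\mathsf d}\int_{\Lambda_+}H_n(Y;Z)\,e^{-nc(Y)}\,dY .
\end{equation}
For bounded $Z$ we have $|H_n|\le\Pi\,(|H|+\Pi/n)^{n-C_1}$, where $\Pi=C_2(1+\|Y\|)^{C_2}$. Locally uniformly on $\{H\ne0\}$ we have $H_n=H^n(\mathsf a(Y;Z)+O(1/n))$ with a smooth function $\mathsf a$.
\end{prop}

\subsection{SUSY formulas}
For Grassmann variables $\psi_i,\chi_i$, the Berezin integral extracts the coefficient of $\prod\psi_i\chi_i$, and $\det B=\int e^{\psi^TB\chi}$. We use two Hubbard--Stratonovich identities:
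\begin{equation}\label{HS}
e^{\sigma ab}=\E\,e^{Ya+\bar Yb}\quad(a,b\text{ even}),\qquad e^{\sigma ab}=\E_\xi\,e^{\xi a+b\xi'}\quad(a,b\text{ odd}).
\end{equation}
In the first, $Y$ is a complex Gaussian with $\E|Y|^2=\sigma$. In the second, $\xi,\xi'$ are new Grassmann variables, and $\E_\xi$ is the linear functional sending $1,\xi,\xi',\xi\xi'$ to $1,0,0,\sigma$.

Given $2k$ pairs $\psi_\alpha,\chi_\alpha$, write $Y(\psi)=\sum Y_A\psi_A$ and $Y[\chi]=\sum Y_A\chi_A^{\rev}$, where $\rev$ reverses the order of the factors. Since $\psi_A\chi_A^{\rev}=\prod_{\alpha\in A}\psi_\alpha\chi_\alpha$,
\begin{equation}\label{site}
\int e^{\psi^TZ\chi}\,Y(\psi)\,Y'[\chi]=\sum_AZ_{A^c}Y_AY'_A .
\end{equation}
The left side extends \eqref{H} to non-diagonal $Z$. Let $G=U(k)\times U(k)\subset U(2k)$ act separately on the generators with odd and with even indices. It commutes with $\tau$, and a change of variables gives
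\begin{equation}\label{cov}
H(gY;Z)=H(Y;g^*Zg),\qquad g\in G .
\end{equation}

\subsection{Proof of Proposition \ref{p:IR}}
Write the $2k$ determinants $\det(z_s-X_n)$, $\det(\bar z_s-\bar X_n)$ as Berezin integrals in variables $\psi_{i\alpha},\chi_{i\alpha}$. The mean of the factor containing $x_{ij}$ is
\[
1+\frac1n\sum_{A\neq\emptyset}\kappa_A\psi_{iA}\chi_{jA}^{\rev}=\exp\Big\{\frac1n\sum_{A\ne\emptyset}\kappa_A^{(n)}\psi_{iA}\chi^{\rev}_{jA}\Big\}.
\]
Here $\kappa^{(n)}_A$ is a polynomial in $1/n$ with constant term $\kappa_A$. It depends only on $(a,b)$ and is real if $a=b$. Let $\tau_n$ be the corresponding version of $\tau$.

Summing over $i,j$ produces the products $(\sum_i\psi_{iA})(\sum_j\chi^{\rev}_{jA})$. Apply \eqref{HS} to each, with $\E|Y_A|^2=\mu_{|A|/2}/n$ for even $|A|$ and $\E_\xi\xi_A\xi'_A=\kappa_A^{(n)}/n$ for odd $|A|$. The Berezin integral factorizes over $i$, and we obtain \eqref{IR} with $H_n=\E_\xi\tilde H^n$, where
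\[
\tilde H=\int\exp\Big\{\psi^TZ\chi+Y(\psi)+(\tau_n\bar Y)[\chi]+\sum_{|A|\text{ odd}}(\xi_A\psi_A+\chi_A^{\rev}\xi'_A)\Big\}.
\]
Write $\tilde H=\sum_jH^{[2j]}$ according to the degree in $\xi,\xi'$. By \eqref{site}, $H^{[0]}=H+H'/n+O(n^{-2})$ for some polynomial $H'$. A monomial of degree $2j$ has $\E_\xi$-mean $O(n^{-j})$. The binomial expansion of $\tilde H^n$ around $H^{[0]}$ has boundedly many terms, and it gives both estimates, with
\begin{equation}\label{amp}
\mathsf a=e^{H'/H}\,\E^\kappa_\xi\,e^{H^{[2]}/H}.
\end{equation}
Here $\E^\kappa_\xi\xi_A\xi'_A=\kappa_A$, and $H^{[2]}$ is taken at $\tau_n=\tau$. \qed

\subsection{The amplitude}
The elements $\theta_s=e_{2s-1}e_{2s}$ generate a commutative subalgebra $\cC$, with basis $\theta_I=\prod_{s\in I}\theta_s$. Put
\[
\omega=\sum_s\theta_s,\qquad\omega_m=\frac{\omega^m}{m!}=\sum_{|I|=m}\theta_I,\qquad Y(y)=\sum_{m=1}^ky_m\omega_m .
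\]
Then $e^{Y(y)}=\sum P_m(y)\omega_m$. Let $J$ be the automorphism $e_{2s-1}\mapsto e_{2s}$, $e_{2s}\mapsto-e_{2s-1}$. It fixes $\cC$ pointwise, reverses charges, and satisfies $J^2=-1$ on odd elements.

\begin{lem}\label{l:amp}
Let $y\in\R^k$, $h(y)>0$, and $z_1=\dots=z_k=\sqrt r\,e^{i\vartheta}$. Then $\mathsf a$ is constant on the orbit $G\,Y(y)$, and its value is a nonnegative trigonometric polynomial in $\vartheta$. This polynomial is not identically zero if $r>0$. It is a positive constant if $w$ is symmetric.
\end{lem}

\begin{proof}
The invariance holds because $\kappa_A^{(n)}$ depends only on $(a,b)$. At $Y=Y(y)$ the ratio $H'/H$ is real and independent of $\vartheta$. For symmetric $w$ the second factor in \eqref{amp} is $1$. In general \eqref{site} gives
\[
H^{[2]}/H=\xi^TM\xi'-\tfrac12\xi^TN\xi+\tfrac12\xi'^TN\xi',
\]
where $M$ and $N$ are the following bilinear forms on odd elements:
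\[
M(u,v)=h^{-1}\sum_AZ_{A^c}(ue^Y)_A(ve^Y)_A,\qquad N(u,v)=h^{-1}\sum_AZ_{A^c}(uve^Y)_A(e^Y)_A .
\]
The form $M$ pairs equal charges. On charge $j$ it is $e^{-ij\vartheta}$ times a real form, which is positive definite if $r>0$. Also $M(J\cdot,J\cdot)=\bar M$. The form $N$ pairs opposite charges and is real, antisymmetric and $J$-invariant.

Variables with $\kappa_A=0$ may be set to zero. For the others use the basis $e_A,Je_A$, with $A$ of positive charge. The exponent is bilinear in the two groups $(\xi_+,\xi'_-)$ and $(\xi'_+,\xi_-)$, where $\pm$ is the sign of the charge. Hence
\[
\E^\kappa_\xi e^{H^{[2]}/H}=\prod_A|\kappa_A|^2\,\det\begin{pmatrix}L&-N_0\\N_0&\bar L\end{pmatrix},
\]
with $L=(M(e_A,e_B))+\diag(\kappa_A^{-1})$ and the real symmetric matrix $N_0=(N(e_A,Je_B))$. This is the complex form of a quaternionic matrix, so its determinant is nonnegative. For $r>0$, the highest power of $e^{i\vartheta}$ arises only by taking $\bar M$ from $\bar L$ and $\diag(\kappa_A^{-1})$ from $L$. Its coefficient is not zero.
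\end{proof}

\section{Saddle-point analysis}
The integrand of \eqref{IR} will be controlled by the $U(2k)$-invariant function
\[
\Psi(Y)=\log\|e^Y\|_r^2-c(Y),\qquad\text{for which}\quad\Psi(Y(y))=\Phi(y).
\]

\subsection{Saddle-points}
We first maximize $\Psi$ on $\cC$. For $u\in\cC$ put $u^\sharp=\sum_m\|u_{(m)}\|\,\omega_m/\|\omega_m\|$, so that $c(u^\sharp)=c(u)$. The next lemma is \cite[Theorem 4.1]{Roos}. We include a proof in the spirit of \cite{CLL}.

\begin{lem}\label{l:Roos}
For $u,v\in\cC$ we have $(uv)^\sharp\le u^\sharp v^\sharp$ coefficientwise.
\end{lem}

\begin{proof}
Let $(I_1,I_2,I_3)$ be a uniform ordered partition of $\{1,\dots,k\}$ with given block sizes. By the triangle inequality and duality, it is enough to show that
\[
\E\prod_{i=1}^3f_i(I_i)\le\prod_{i=1}^3\big(\E f_i(I_i)^2\big)^{1/2}\qquad\text{for }f_i\ge0 .
\]
For a transposition $t$, replace each $f_i$ by $((f_i^2+f_i^2\circ t)/2)^{1/2}$. The right side is unchanged. The left side does not decrease, by Cauchy--Schwarz, because $t$ changes at most two blocks. If we repeat this cyclically over all transpositions, the $f_i$ converge to constants, for which there is equality.
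\end{proof}

Thus $\Psi(u)\le\Psi(u^\sharp)\le\phi$ on $\cC\cap\Lambda_+$. In particular each $y\in\cM$ is a critical point of $\Phi$ on $\R^k$:
\begin{equation}\label{stat}
\frac{h\,y_m}{\mu_m}=\sum_{j=0}^{k-m}\binom{k-m}jr^{k-m-j}P_jP_{m+j},\qquad1\le m\le k .
\end{equation}

We shall twice need to separate two of the generators. Let $\cC'$ be generated by $\theta_3,\dots,\theta_k$. Let $\omega'_m$ and $\langle\cdot,\cdot\rangle_*$ be the analogues in $\cC'$ of $\omega_m$ and $\langle\cdot,\cdot\rangle_r$, with $k-2$ in place of $k$. Write $Y\in\cC$ as $u+\theta_1v_1+\theta_2v_2+\theta_1\theta_2u'$ with $u,v_1,v_2,u'\in\cC'$. If $Z$ is diagonal and the products $r_s=Z_{\{2s-1,2s\}}$ equal $r$ for $s\ge3$, then
\begin{equation}\label{split}
H=r_1r_2\|e^u\|_*^2+r_2\|v_1e^u\|_*^2+r_1\|v_2e^u\|_*^2+\|(u'+v_1v_2)e^u\|_*^2 .
\end{equation}
For $r_1=r_2=r$ this is $\|e^Y\|_r^2$. For $Y=Y(y)$ we have $v_1=v_2=v$, and we use the notation
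\begin{equation}\label{vFF}
v=\sum_{m=1}^{k-1}y_m\omega'_{m-1},\qquad F=e^u,\qquad F'=(u'+v^2)e^u .
\end{equation}

\begin{lem}\label{l:types}
Every $y\in\cM$ has type I, II or III.
\end{lem}

\begin{proof}
If $y_1>0$, then all $P_j>0$, and \eqref{stat} gives type I. If $y_1=\dots=y_{k-1}=0$, maximizing over $y_k$ gives type II or III. Suppose then that $y_1=0$ and $v\ne0$.

No two consecutive coordinates $y_m,y_{m+1}$ are positive. Otherwise \eqref{stat} for $m+1$ gives a $j$ with $r^{k-m-1-j}P_jP_{m+1+j}>0$. Since $P_{m+j}\ge y_mP_j$, equation \eqref{stat} for $y_1$ then contains a positive term.

Put $c_1=c(\theta_1v)>0$. Stationarity under scaling of $v_1$ in \eqref{split} gives
\begin{equation}\label{c1}
hc_1=r\|vF\|_*^2+\langle v^2F,F'\rangle_* .
\end{equation}
Let $v_\pm=\sum_{m=2}^{k-1}y_m(\mu_m/\mu_{m-1})^{\pm1/2}\omega'_{m-1}$. For $\eps,\delta>0$, replace $u,u',v_1$ by $u+\eps v_-$, $u'+\eps v_+$, $v+\eps\delta$. This perturbation lives in degrees where $Y(y)$ vanishes. Since $\mu_m^2\le\mu_{m-1}\mu_{m+1}$, it increases $c$ by at most $\eps^2(2c_1+\delta^2/\mu_1)$. All coefficients are nonnegative, so \eqref{split} increases by at least $\eps^2$ times
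\[
r^2\|v_-F\|_*^2+\|v_+F\|_*^2+2\langle v_+v_-F,F'\rangle_*+2\delta\big(r\langle v_-F,vF\rangle_*+\langle v_-vF,F'\rangle_*\big).
\]
By Cauchy--Schwarz, $(v_+F)_A(v_-F)_A\ge(vF)_A^2$, so the first two terms are together at least $2r\|vF\|_*^2$. By AM--GM, $v_+v_-\ge v^2$ coefficientwise. Also $v_-\ge c_2v$ for some $c_2>0$. By \eqref{c1} the whole expression is at least $2hc_1(1+c_2\delta)$. Taking $\delta$ small and then $\eps$ small, we increase $\Psi$ within $\cC$, a contradiction.
\end{proof}

\subsection{Main saddle-points}
\begin{prop}\label{p:max}
The maximum of $\Psi$ on $\Lambda_+$ equals $\phi(r)$. It is attained exactly at the points $UY(y)$ with $U\in U(2k)$ and $y\in\cM$.
\end{prop}

The proof rests on the following comparison. Let $\cR=\{\sum_{m=0}^ky_m\omega_m:y_m\ge0\}$. Note that $\mu_0,\dots,\mu_k$ are the moments of a finite measure $\nu$ on $[0,\infty)$, namely $p$ times the law of $|w|^2/p$. The lemma holds for the moments of any such measure, provided they are positive.

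\begin{lem}\label{l:graph}
Let $\pi$ be a symmetric probability measure on $\mathbb Z_{\ge0}^2$ with finite support and rational weights. Then the function
\[
\mathcal F(W)=e^{-c(W)}\prod_{d,d'}|\langle W^d,W^{d'}\rangle_r|^{\pi_{dd'}}
\]
attains its maximum over $\Lambda$ at a point of $\cR$.
\end{lem}

\begin{proof}
By Carath\'eodory's theorem we may take $\nu$ finitely supported. The case $\pi=\delta_{(0,0)}$ is trivial. Otherwise, for suitable large $n$ choose pairs $(d_i,d'_i)$, $i\le n$, with empirical law $\pi$. Put $\mathsf m=\sum d_i=\sum d'_i$, which is a positive multiple of $n$.

Build a bipartite multigraph on $n$ rows and $n$ columns as follows. Give $d_i$ half-edges to row $i$ and $d_i'$ to column $i$, and join them by a uniform bijection. Give these random edges independent weights $x_e$ with law $\nu/\mu_0$. Also join row $i$ to column $i$ by an edge of weight $r$. For independent uniform signs $\sigma_e$, let $B_\sigma$ be the matrix whose $(i,j)$ entry is the sum of $\sigma_e\sqrt{x_e}$ over the edges from row $i$ to column $j$. For $\eta>0$ let
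\[
\mathsf M_\eta=\sum_{\text{matchings}}\eta^{\#\text{uncovered vertices}}\prod_{e\in\text{matching}}x_e .
\]
By the Cauchy--Binet formula, $\mathsf M_\eta=\E_\sigma\det(\eta^2+B_\sigma B_\sigma^T)$; this is the Godsil--Gutman identity.

\emph{Step 1: two Gaussian integrals.} Let $\E_\Lambda$ and $\E_\cC$ denote averages over $W$ with density proportional to $e^{-nc(W)}$ on $\Lambda$ and on $\cC$. With $b_n=\mathsf m!\,(\mu_0/n)^{\mathsf m}$,
\begin{equation}\label{wick}
b_n\,\E(\det B_\sigma)^{2k}=\E_\Lambda\prod_i\langle W^{d_i},W^{d'_i}\rangle_r,\qquad
b_n\,\E\mathsf M_\eta^k=\E_\cC\prod_i\langle e^{\eta\omega}W^{d_i},e^{\eta\omega}W^{d'_i}\rangle_r .
\end{equation}
Indeed, write $(\det B_\sigma)^{2k}$ as a Berezin integral. After averaging over its sign and weight, a random edge from $i$ to $j$ contributes
\[
\mu_0^{-1}\sum_{|A|\text{ even}}\mu_{|A|/2}\,\psi_{iA}\chi_{jA}^{\rev}=\frac n{\mu_0}\,\E_\Lambda\,W(\psi_i)\,\bar W[\chi_j].
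\]
The sum over the $\mathsf m!$ bijections is Wick's formula, and \eqref{site} gives the first identity. For the second, $\mathsf M_\eta$ is the coefficient of $\prod t_it'_i$ in $\prod_ie^{\eta t_i+\eta t_i'}\prod_{e=(i,j)}(1+x_et_it'_j)$, where the variables commute and have square zero. Take $k$ copies and argue in the same way.

\emph{Step 2: comparison.} Fix $\eta,\eps>0$. The matrices $B_\sigma$ are uniformly bounded. Choose a polynomial $\mathsf p$ within $\eps$ of $\log(\eta^2+\cdot)$ on an interval containing the spectra of all $B_\sigma B_\sigma^T$. The entry $\mathsf p(B_\sigma B_\sigma^T)_{ii}$ does not depend on $\sigma$ if the ball of radius $2\deg\mathsf p$ around row $i$ is a tree. So there is an $\eps'>0$ such that, if this holds for all but $\eps'n$ rows, then $\log\det(\eta^2+B_\sigma B_\sigma^T)$ varies by at most $3\eps n$ with $\sigma$. In that case
\[
(\det B_\sigma)^2\le e^{3\eps n}\,\mathsf M_\eta\qquad\text{for all }\sigma .
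\]
In the opposite case, since degrees are bounded, the graph contains $l=\lceil\delta n\rceil$ disjoint cycles of bounded length, for any small enough $\delta>0$. There are $O(n^t)$ possible cycles with $t$ random edges. Any $T\le\mathsf m/2$ prescribed pairs of half-edges are all joined with probability at most $(2/\mathsf m)^T$. Hence this case has probability at most $C^l/l!$, which is superexponentially small. Both $b_n$ and $(\det B_\sigma)^{2k}$ are at most $C^n$, so it is negligible in \eqref{wick}.

\emph{Step 3: conclusion.} Since $\pi$ is symmetric, the first integrand in \eqref{wick} is nonnegative, and together with $e^{-nc(W)}$ it equals $\mathcal F(W)^n$. The modulus of the second does not decrease under $W\mapsto W^\sharp$, by Lemma~\ref{l:Roos}. Taking $n$-th roots and letting $n\to\infty$ gives
\[
\max_\Lambda\mathcal F\le e^{3k\eps}\max_{W\in\cR}\,e^{-c(W)}\prod_{d,d'}\langle e^{\eta\omega}W^d,e^{\eta\omega}W^{d'}\rangle_r^{\pi_{dd'}} .
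\]
Let $\eps\to0$ and $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p:max}]
\emph{The maximum value.} For $W\in\Lambda$ with $\|e^W\|_r>0$ put
\[
q_{dd'}(W)=\frac{\langle W^d,W^{d'}\rangle_r}{d!\,d'!\,\|e^W\|_r^2},\qquad\Sigma=\sum_{d,d'}|q_{dd'}(W)|,\qquad\pi=|q(W)|/\Sigma .
\]
The $q_{dd'}$ sum to $1$, so $\Sigma\ge1$. On $\cR$ they form a probability measure. Write $\KL$ for relative entropy, and choose measures $\pi'\to\pi$ as in Lemma~\ref{l:graph} with $\KL(\pi'|\pi)\to0$. For each $\pi'$ the lemma gives a $W'\in\cR$ with
\[
\Psi(W')-\KL(\pi'|q(W'))\ge\Psi(W)+\log\Sigma-\KL(\pi'|\pi),
\]
because the two sides are $\log\mathcal F(W')$ and $\log\mathcal F(W)$ plus the same constant. Superlevel sets of $\Psi$ are compact and $\KL$ is lower semicontinuous. Hence some $W'\in\cR$ satisfies
\begin{equation}\label{key}
\Psi(W')-\KL(\pi|q(W'))\ge\Psi(W)+\log\Sigma .
\end{equation}
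For a constant $W_0$ and $Y\in\Lambda_+$ we have $\Psi(W_0+Y)=\Psi(Y)+2\Re W_0-|W_0|^2/\mu_0$, which is largest exactly at $W_0=\mu_0$. So \eqref{key} gives $\max_{\Lambda_+}\Psi=\phi$.

\emph{The maximum points.} Let $Y\in\Lambda_+$ be a maximum point, $W=\mu_0+Y$, and $x>0$. Apply \eqref{key} with the moments $\mu_m+\eps x^m$ of $\nu+\eps\delta_x$. This leaves $q$ unchanged and replaces $\Psi$ by $\Psi+\eps c_x+O(\eps^2)$, where $c_x(W)=\sum_mx^m\|W_{(m)}\|^2/\mu_m^2$. We get a bounded family $W_\eps\in\cR$ with
\[
\Psi(W_\eps)-\KL(\pi|q(W_\eps))+\eps c_x(W_\eps)\ge\Psi(W)+\log\Sigma+\eps c_x(W)-O(\eps^2).
\]
Since $\Psi(W_\eps)\le\Psi(W)$, it follows that $\Sigma=1$, so $q(W)=\pi$. It also follows that a limit point of $W_\eps$ has the form $\mu_0+Y(y)$ with $y\in\cM$, and that
\begin{equation}\label{two}
q(\mu_0+Y)=q(\mu_0+Y(y)),\qquad c_x(Y)\le c_x(Y(y)).
\end{equation}
Passing to generating functions, the first relation says that $\langle e^{sY},e^{tY}\rangle_r/\|e^Y\|_r^2$, as a function of $s,t\in\R$, is the same for $Y$ and $Y(y)$. At a critical point of $\Psi$, its derivative along $s=t$ at $1$ is $2c(Y)$. So $c(Y)=c(Y(y))$, and then $\|e^Y\|_r^2=h(y)$. Therefore
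\begin{equation}\label{mom}
\langle Y^d,Y^{d'}\rangle_r=\langle Y(y)^d,Y(y)^{d'}\rangle_r\qquad\text{for all }d,d' .
\end{equation}

For $2\le m\le k$, the top-degree part of $Y^{k-m+1}$ is $(k-m+1)Y_{(1)}^{k-m}Y_{(m)}$ plus products of components $Y_{(j)}$ with $j<m$. It follows that \eqref{mom} determines $y$. Indeed, $(d,d')=(k,k)$ gives $y_1$. If $y_1>0$, the pairs $(k,k-m+1)$ give the $y_m$ in turn. If $y_1=0$, use Lemma~\ref{l:types} and the pair $(1,1)$. So $y$ does not depend on $x$, and letting $x\to0$ in \eqref{two} yields
\begin{equation}\label{lex}
\|Y_{(j)}\|=y_j\|\omega_j\|\ \text{ for all }j<m\quad\Longrightarrow\quad\|Y_{(m)}\|\le y_m\|\omega_m\| .
\end{equation}

If $y$ has type II or III, \eqref{lex} gives $Y_{(m)}=0$ for $m<k$, and \eqref{mom} gives $\|Y_{(k)}\|=y_k$, as required. Let $y$ have type I. By the normal form of antisymmetric matrices, after a unitary rotation $Y_{(1)}=\sum\sigma_s\theta_s$ with $\sigma_s\ge0$. Here $\prod\sigma_s=y_1^k$ by \eqref{mom} and $\sum\sigma_s^2\le ky_1^2$ by \eqref{lex}, so $Y_{(1)}=y_1\omega$. Suppose that $Y_{(j)}=y_j\omega_j$ for $j<m$. The top coefficient of $\omega_{k-m}Y_{(m)}$ is $\langle Y_{(m)},\omega_m\rangle$, so \eqref{mom} for $(k,k-m+1)$ gives $\langle Y_{(m)},\omega_m\rangle=y_m\|\omega_m\|^2$. Together with \eqref{lex} this forces $Y_{(m)}=y_m\omega_m$.
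\end{proof}

Next we examine the Hessians. At the point of type III, the quadratic part of $\Psi$ is $\sum_m(r^{-m}-\mu_m^{-1})\|V_{(m)}\|^2$. At the point of type II, in the directions $V$ of degree less than $2k$, it is $\mu_k^{-1}$ times
\[
-\sum_{m<k}a_m\|V_{(m)}\|^2+y_k\Re(V^2)_{\{1,\dots,2k\}},\qquad a_m=\frac{\mu_k}{\mu_m}-r^{k-m}.
\]
The radial direction of degree $2k$ decouples from these and is nondegenerate. The top coefficient of $V_{(m)}V_{(k-m)}$ has modulus at most $\|V_{(m)}\|\|V_{(k-m)}\|$, with equality for multiples of $\omega_m$ and $\omega_{k-m}$. So the last form is nonpositive if and only if
\begin{equation}\label{II}
a_m\ge0,\qquad a_ma_{k-m}\ge\mu_k-r^k\qquad(1\le m<k),
\end{equation}
and it is negative definite if and only if the inequalities are strict. Thus, for a point of $\cM$ of type II or III, the Hessian of $\Psi$ is nondegenerate transversally to the orbit exactly when the Hessian of $\Phi$ is nondegenerate. This fails for only finitely many $r$, since $a_ma_{k-m}+r^k$ is a polynomial in $r$ with leading term $2r^k$.

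\begin{lem}\label{l:hess}
Let $y\in\cM$ have type I. Every null vector of the Hessian of $\Psi$ at $Y(y)$ is tangent to the manifold $U(2k)\,Y((0,\infty)^k)$.
\end{lem}

\begin{proof}
The null space and the tangent space are invariant under the stabilizer $Sp(k)$ of $\omega$. The element $-1$ of this group acts trivially on $\Lambda$. Hence all weights lie in the root lattice, and every nonzero invariant real subspace contains a nonzero vector fixed by the maximal torus. The fixed vectors form $\cC$, so it is enough to consider null vectors $V\in\cC$. Since $\Psi(\bar Y)=\Psi(Y)$, we may assume that $V$ is real or imaginary.

Let $V=i\sum_I\alpha_Iy_{|I|}\theta_I$ with real $\alpha_I$, and follow the curve $Y_t=\sum_I e^{it\alpha_I}y_{|I|}\theta_I$. Along it $c$ is constant, and the modulus of each coefficient of $e^{Y_t}$ is largest at $t=0$. The top coefficient is a sum over the partitions of $\{1,\dots,k\}$, with positive weights and with phases $t\sum_{\text{blocks }I}\alpha_I$. Its modulus drops by order $t^2$ unless all these phases agree. So $\alpha_I=\sum_{s\in I}\alpha_{\{s\}}$, and $V$ is tangent to the orbit.

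Let $V$ be real and $Y_t=Y(y)+tV$. By Lemma~\ref{l:Roos}, the norm of each product of homogeneous components of $Y_t$ does not decrease when $Y_t$ is replaced by $Y_t^\sharp$. If $V_{(1)}$ is not a multiple of $\omega$, the top-degree product $(Y_t)_{(1)}^k$ increases by order $t^2$, by AM--GM. If $V_{(1)}$ is a multiple of $\omega$ but some $V_{(m)}$ is not a multiple of $\omega_m$, then $(Y_t)_{(1)}^{k-m}(Y_t)_{(m)}$ does so, by Cauchy--Schwarz. In both cases $\Psi(Y_t)\le\phi-c_2t^2$ with $c_2>0$, and $V$ is not null. So a real null vector lies in the real span of the $\omega_m$.
\end{proof}

We now return to the exponent $f(Y;Z)=\log H(Y;Z)-c(Y)$ of \eqref{IR}.

\begin{lem}\label{l:f}
Let $z_1=\dots=z_k=z_0$. Then $\max\Re f=\phi(r)$, and the maximum is attained exactly on $G\,Y(\cM)$. At a point of type I, the Hessian of $\Re f$ is negative definite on the normal space to $G\,Y((0,\infty)^k)$. At a nondegenerate point of type II or III, it is negative definite on the normal space to the orbit.
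\end{lem}

\begin{proof}
On balanced elements $f=\Psi$. In general, Cauchy--Schwarz and Proposition~\ref{p:max} give
\[
\Re f(Y)\le\tfrac12\big(\Psi(Y)+\Psi(\tau\bar Y)\big)-\tfrac12\big(c(Y)-c(\tau\bar Y)\big)\le\tfrac12\big(\Psi(Y)+\phi\big).
\]
For types II and III the orbits of $G$ and $U(2k)$ coincide, and we are done.

Near a $U(2k)$-orbit of type I, the last bound improves by $\eps\|Y^\perp\|^2$, with $Y^\perp$ defined as follows. If $|\E w^2|<1$, let $Y^\perp$ be the unbalanced part of $Y_{(1)}$; the gain comes from $c(Y)-c(\tau\bar Y)$. If $w$ is real, then $H=\sum_AZ_{A^c}|(e^Y)_A|^2$, and we let $Y^\perp$ be the unbalanced part of $(e^Y)_{(k-1)}$. Its terms enter $H$ with the factors $z_0^2,\bar z_0^2\notin[0,\infty)$, whereas the top term is positive. This gives the gain.

At $Y=UY(y)$, in both cases, $\|Y^\perp\|$ is a positive multiple of the norm of the unbalanced part of $U\omega$. In the second case this is because $U\omega_{k-1}$ is, up to a phase, the Hodge dual of $\overline{U\omega}$. Finally, $U\omega$ is balanced if and only if it lies in $G\omega$, and the same holds for tangent vectors at $\omega$. Proposition~\ref{p:max} and Lemma~\ref{l:hess} now give the claims.
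\end{proof}

\subsection{Integral estimates}
The only directions that may still be degenerate are those of $y$. The next lemma deals with them and defines $\mathcal E$. Let $\cM_I$ be the set of points of type I in $\cM$.

\begin{lem}\label{l:scalar}
There is a finite set $\mathcal E$ of non-regular values such that the following holds for $r\notin\mathcal E$. Any point of $\cM$ of type II or III is nondegenerate, so $\cM_I$ is compact. If $\cM_I\neq\emptyset$, then $\phi$ is analytic near $r$, and there are numbers $\epsilon_n\ge cn^{-k/2}$ with $n^{-1}\log\epsilon_n\to0$ and a probability measure $\rho_0$ on $\cM_I$ such that
\begin{equation}\label{lap}
\int\varphi(y)\,e^{n\Phi(y;r_n)}dy=\epsilon_ne^{n\phi(r_n)}\Big(\int\varphi\,d\rho_0+o(1)\Big)
\end{equation}
whenever $r_n\to r$ and $\varphi$ is continuous and supported near $\cM_I$.
\end{lem}

\begin{proof}
For regular $r$ this is Laplace's method, with $\epsilon_n=Cn^{-k/2}$. Multiplying \eqref{stat} by $m\binom kmy_m$ and summing gives $\sum_m m\binom kmy_m^2/\mu_m\le k$, so $\cM$ is bounded uniformly in $r$. For large $r$ the function $\Phi$ is strictly concave on that bounded set. So all large $r$ are regular, and it remains to consider a compact interval.

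On it $e^\phi$ is continuous and subanalytic. By Puiseux's theorem (see \cite{BM}), the interval splits into finitely many closed pieces, on each of which $\phi$ is analytic, endpoints included, in a parameter $t$ with $r=r_0\pm t^N$. Over one piece, $\phi-\Phi\ge0$ is analytic in $(y,t)$ near its zero set, which is compact. By Hironaka's theorem \cite{Hi}, there is a proper analytic map, an isomorphism off this zero set, such that $\phi-\Phi$ and the Jacobian become monomials times nonvanishing factors in local coordinates. Finitely many charts suffice. On each intersection of coordinate hyperplanes, the analytic function $t$ has finitely many critical values in a compact set. Let $\mathcal E$ consist of the non-regular $r$ among the following: these critical values, the endpoints of the pieces, and the degenerate values found after \eqref{II}.

At any other non-regular $r$, we can use $r$ as a local coordinate that does not enter the monomials. We absorb the nonvanishing factor of $\phi-\Phi$ into one of the other coordinates $x$. A partition of unity then writes $e^{-n\phi(r_n)}$ times the left side of \eqref{lap} as an exponentially small error plus a finite sum of integrals
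\[
\int\varphi(y(x,r_n))\,\chi(x,r_n)\,|x^{\alpha'}|\,e^{-nx^{2\alpha}}dx .
\]
Here $\chi\ge0$ is continuous and compactly supported, and $\chi(0,r)>0$. After division by a suitable $n^{-a}\log^jn$, the measure $|x^{\alpha'}|e^{-nx^{2\alpha}}dx$ converges vaguely to a measure on $\{x^\alpha=0\}$ whose support contains $0$ (see \cite[\S7]{AGV}). Keeping the terms of largest order gives \eqref{lap}. The bound $\epsilon_n\ge cn^{-k/2}$ follows from $\Phi(y)\ge\phi-C|y-y_*|^2$ near a point $y_*\in\cM_I$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
The first assertion is Lemma~\ref{l:types}. Let $r\notin\mathcal E$. By Proposition~\ref{p:IR} and Lemma~\ref{l:f}, the complement of any neighborhood of $G\,Y(\cM)$ contributes $O(e^{n(\phi(r)-\eps)})$ to \eqref{IR}. We compute the contribution of each type.

\emph{Types II and III.} We have $H=\det Z+\|Y_{(k)}\|^2+O(\|Y-Y_{(k)}\|^2)$ and $\det Z=\prod|z_s|^2$. So for $z_s$ near $z_0$, the function $f$ has the critical circle $Y=Y_{(k)}$, $\|Y\|^2=\mu_k-\det Z$ (type II), or the critical point $0$ (type III). By Lemma~\ref{l:f} and Laplace's method the contributions are
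\begin{equation}\label{contr}
n^{1/2}e^{n(\log\mu_k-1+\det Z/\mu_k)}(C+o(1))\qquad\text{and}\qquad(\det Z)^n(C+o(1)).
\end{equation}
Here $C$ does not depend on $\zeta$, and $C\ne0$ unless $\mathsf a$ vanishes on the orbit. By Lemma~\ref{l:amp} this happens only at points that the theorem omits. Since
\[
n\Big(\prod_s|z_s|^2-\frac1k\sum_s|z_s|^{2k}\Big)\to-2r^{k-2}S,
\]
we obtain (ii) and (iii).

\emph{Type I: the normal directions.} Put $\hat z=k^{-1}\sum z_s$ and $\hat\zeta_s=\sqrt n(z_s-\hat z)$. Write $Z=\hat Z+\cZ/\sqrt n$, where $\hat Z$ corresponds to $z_1=\dots=z_k=\hat z$. The blocks $\cZ_1,\cZ_2$ of $\cZ$ with odd and with even indices are traceless. The stabilizer of $\omega$ in $G$ is $K=\{(U,\bar U)\}$, so the manifold $G\,Y((0,\infty)^k)$ has dimension $k^2+k$. Let $\mathcal N_y$ be its normal space at $Y(y)$, and use the tubular coordinates
\[
Y=g\big(Y(y)+V/\sqrt n\big),\qquad g\in G,\quad V\in\mathcal N_y,\quad y\text{ near }\cM_I .
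\]
By \eqref{cov} and Taylor's formula,
\[
nf(Y;Z)=n\Phi(y;|\hat z|^2)+Q_y(V,g^*\cZ g)+O\big(n^{-1/2}(1+\|V\|^3)\big),
\]
where $Q_y$ is a $K$-invariant quadratic form. There are no linear terms, even for $y\notin\cM$. Indeed, they would be $K$-invariant. There is no invariant functional on traceless blocks. The invariant vectors in $\mathcal N_y$ are imaginary combinations of the $\omega_m$, and $f$ is even in those directions.

By Lemma~\ref{l:f}, $\Re Q_y(\cdot,0)$ is negative definite. Hence
\[
\int_{\mathcal N_y}e^{Q_y(V,\cZ)}dV=\mathsf b(y)\,e^{B_y(\cZ)},
\]
where $\mathsf b\neq0$ and $B_y(\cZ)$ is the critical value of $Q_y(\cdot,\cZ)$ on the complexification of $\mathcal N_y$. In fact $\mathsf b>0$. The symmetry $f(J\bar Y;\hat Z)=\overline{f(Y;\hat Z)}$ shows that the Gaussian integral is real. It stays real and nonzero while the imaginary part of $Q_y(\cdot,0)$ is scaled to zero, so it is positive.

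\emph{Type I: the form $B_y$.} By $K$-invariance,
\[
B_y=b_1\tr\cZ_1^2+b_2\tr\cZ_2^2+\beta\tr\cZ_1\cZ_2^T .
\]
To find the coefficients, take $\cZ_1$ and $\cZ_2$ equal to $\diag(1,-1,0,\dots,0)$ times $\zeta$ and $\zeta'$. The critical point $V$ is unique, so it inherits the symmetries of the problem. It is fixed by the diagonal torus of $K$, so it lies in $\cC$. There $H$ is invariant under $Y\mapsto\bar Y$, so $V$ has no component in the imaginary directions. It is symmetric in $\theta_3,\dots,\theta_k$ and odd under $\theta_1\leftrightarrow\theta_2$. Thus $V=(\theta_1-\theta_2)\tilde v$ with $\tilde v\in\operatorname{span}\{\omega'_0,\dots,\omega'_{k-2}\}$.

Now apply \eqref{split} with $r_{1,2}=r\pm\delta/\sqrt n+\zeta\zeta'/n$, where $\delta=\bar z_0\zeta+z_0\zeta'$. In the notation \eqref{vFF},
\begin{gather*}
Q_y=\frac1h\Big(2\zeta\zeta'\big(r\|F\|_*^2+\|vF\|_*^2\big)-\delta^2\|F\|_*^2-4\delta\langle\tilde vF,vF\rangle_*\Big)-\mathcal Q(\tilde v),\\
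\mathcal Q(\tilde v)=c\big((\theta_1-\theta_2)\tilde v\big)+\frac2h\big(\langle\tilde v^2F,F'\rangle_*-r\|\tilde vF\|_*^2\big).
\end{gather*}
The form $\mathcal Q$ is positive definite on real $\tilde v$. Define
\begin{equation}\label{beta}
\ell=\max_{\tilde v\text{ real}}\Big\{\frac4h\langle\tilde vF,vF\rangle_*-\mathcal Q(\tilde v)\Big\}\ge0,\qquad
\lambda=\ell-\frac{\|F\|_*^2}h,\qquad\beta=\frac{\|vF\|_*^2}h+r\ell>0 .
\end{equation}
Since $r\|F\|_*^2+\|vF\|_*^2=h\,\partial_r\Phi/k$, the critical value is $\lambda\delta^2+2\zeta\zeta'\partial_r\Phi/k$. Comparing coefficients gives $b_1=\bar b_2=\lambda\bar z_0^2/2$, and identifies the coefficient of $\tr\cZ_1\cZ_2^T$ with $r\lambda+\partial_r\Phi/k$, which is the $\beta$ of \eqref{beta}. On $\cM_I$ we have $\partial_r\Phi=\phi'(r)$.

\emph{Type I: the remaining integrals.} The Harish-Chandra--Itzykson--Zuber formula \cite[A.5]{Me} states that
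\[
\int_{U(k)}\exp\big\{\beta\tr\diag(\hat\zeta)\,U\diag(\hat\zeta)^*U^*\big\}\,dU=e^{\beta\sum|\hat\zeta_s|^2}\,\mathcal K_\beta(\hat\zeta).
\]
Also $\mathcal K_\beta(\hat\zeta)=\mathcal K_\beta(\zeta)$ and $\Re\sum\bar z_0^2\hat\zeta_s^2=2S/k-r\sum|\hat\zeta_s|^2$. Integrating over $g$, and then over $y$ by \eqref{lap}, we find that $\cM_I$ contributes
\begin{equation}\label{contrI}
n^{(k^2+k)/2}\epsilon_n\exp\Big\{n\phi(|\hat z|^2)+\frac{\phi'(r)}k\sum_s|\hat\zeta_s|^2\Big\}\Big(\int e^{2\lambda S/k}\,\mathcal K_\beta(\zeta)\,d\rho(y)+o(1)\Big).
\end{equation}
The measure $\rho$ is $\rho_0$ multiplied by $\mathsf a\,\mathsf b$ and a positive Jacobian. By Lemma~\ref{l:amp} it is nonnegative, and it is nonzero except at points that the theorem omits.

The prefactor $n^{(k^2+k)/2}\epsilon_n$ is at least $cn^{k^2/2}$, and $\det Z=|\hat z|^{2k}+O(1/n)$. So if $\cM$ also contains a point of type II or III, its contribution \eqref{contr} is negligible. We apply \eqref{contrI} to the numerator of $R_n$ and to each factor of the denominator, and use
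\[
\frac nk\sum_s\phi(|z_s|^2)-n\phi(|\hat z|^2)\to\frac{\phi'(r)}k\sum_s|\hat\zeta_s|^2+\frac{2\phi''(r)}{k^2}\,S .
\]
This gives (i), with the measure $\rho/\rho(\cM_I)$ and
\begin{equation}\label{gamma}
\gamma=\frac2{k^2}\big(\phi''(r)-k\lambda\big),\qquad\text{that is,}\qquad\gamma=\frac{2\big((r\phi')'-k\beta\big)}{k^2r}\quad\text{for }r>0 .
\end{equation}
The statements about the moments are \eqref{contr} and \eqref{contrI} at $\zeta=0$.
\end{proof}

At $z_0=0$, formula \eqref{beta} reduces to $\beta=(P_{k-1}/P_k)^2$. For $k=2$ it gives $\beta=1-\mu_2/h$, as in \cite{AS}. In the notation of that paper ($\mu_2=b^2$, $y_2=\alpha b^2$), formula \eqref{gamma} becomes
\[
\gamma=\frac{2b^2\big(1-(1-4\alpha+2\alpha^2)b^2\big)}{h^2\big(1-(2-8\alpha+6\alpha^2)b^2\big)} .
\]
The numerator agrees with the one printed in the arXiv version of \cite{AS}, but the denominator differs.

\subsection{Proof of Theorem \ref{t:phase}}
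We use that the scaling $(y_m,\mu_m,r)\mapsto(t^{m/2}y_m,t^m\mu_m,tr)$ only adds a constant to $\Phi$.

(a) For $r<1=\mu_1$ the point $0$ is not a local maximum. The assumption on $p$ means that $\mu_k<\mu_{k-1}$. So at the point of type II we have $a_{k-1}<1$ and $a_1\le\mu_k-r^k$, which contradicts \eqref{II}.

(b) Scale so that $\mu_k=1$. Then $\mu_m=O(p^{1-m/k})$ for $m<k$. At a maximum point of type I, $y$ is bounded. Also $h\ge r^k$, and $h\ge1$ by \eqref{stat} with $m=k$. For $m<k$, every term on the right of \eqref{stat} contains a factor $P_j$ with $0<j<k$. Hence $\max_{m<k}y_m\le Cp^{1/k}\max_{m<k}y_m$ with $C$ independent of $r$, which is impossible for small $p$.

(c) Put $y_m=\sqrt{\mu_m}\,q_m$. As $p\to\infty$, $\Phi$ converges with its derivatives to $k\log(r+q_1^2)-\sum_m\binom kmq_m^2$. On $[0,\infty)^k$ this limit has a unique maximum, which is nondegenerate. It is at $q=0$ if $r>1$, and at $q=(\sqrt{1-r},0,\dots,0)$ if $r<1$. So $r$ is regular for large $p$. If $r>1$, the maximum stays at the critical point $0$. If $r<1$, then in the limit $h=\|F\|_*=1$ and $\phi''=0$. Only constant $\tilde v$ survive in \eqref{beta}, and $\ell\to\max(4y_1\tilde v-4y_1^2\tilde v^2)=1$. Thus $\beta\to1$, $\lambda\to0$ and $\gamma\to0$.

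(d) Fix $r$ and let $\mu$ range over $(0,\infty)^k$. The maximum $\phi$ is a convex function of $(1/\mu_m)_m$. It is therefore differentiable almost everywhere, and where it is differentiable, $\cM$ is one point. A critical point of type I solves $1/\mu_m=\partial_m\log h(y)/(2\binom kmy_m)$ for all $m$. It is degenerate exactly when it is a critical point of the map of $y$ on the right side, so Sard's theorem applies. Degeneracy of types II and III is a nontrivial algebraic condition. Scaling to $\mu_1=1$ and Fubini's theorem complete the proof. \qed

\end{document}
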